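\documentclass[11pt,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\Bd}{\boldsymbol B}
\newcommand{\R}{\mathbb R}
\newcommand{\jd}{\mathscr N}
\newcommand{\ran}{\mathscr R}
\newcommand{\wT}{\widetilde T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title[A Putnam--Fuglede theorem for paranormal operators]
{A Putnam--Fuglede theorem\\ for paranormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $T$ and $S^*$ are paranormal operators and
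\[
  TX=XS
\]
for an injective operator $X$ with dense range, then $T$ and $S$ are
unitarily equivalent normal operators. For an arbitrary intertwiner
$X$, we show that $T$ and $S^*$ are normal on the closed ranges of $X$
and $X^*$, respectively. This settles the asymmetric Putnam--Fuglede
problem for paranormal operators: $T^*X=XS^*$ holds if and only if these
two subspaces are reducing. The results remain true when $T$ is
$n$-paranormal and $S^*$ is $m$-paranormal, and so they extend Ando's
normality theorem to these classes. The proof combines Hansen's
inequality with a Green function estimate, which shows that high powers
of an $n$-paranormal operator satisfy the class $\mathcal A$ inequality
up to a logarithmic factor and an exponentially small term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge2$ be an integer. A bounded operator $T$ on a complex Hilbert
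space $\hh$ is \emph{$n$-paranormal} if
\begin{equation}\label{eq:def}
  \|Tx\|^n\le\|T^nx\|\,\|x\|^{n-1},\qquad x\in\hh.
\end{equation}
(Some authors shift the index by one.) For $n=2$ these are the
\emph{paranormal} operators, which are $n$-paranormal for every $n$.
They include all hyponormal operators and, more generally, all operators
of \emph{class $\mathcal A$}, defined by $|T|^2\le|T^2|$.

The Putnam--Fuglede theorem \cite{Put51} states that $TX=XS$ implies
$T^*X=XS^*$ when $T$ and $S$ are normal. The \emph{asymmetric
Putnam--Fuglede problem} asks what remains true when $T$ and $S^*$
belong to a larger class. In its usual form the conclusion has two
parts:
\begin{enumerate}
\item[(N)] the restrictions of $T$ to $\overline{\ran(X)}$ and of $S^*$
to $\overline{\ran(X^*)}$ are normal;
\item[(R)] these two subspaces reduce $T$ and $S$, respectively.
\end{enumerate}

Both parts are known for subnormal, hyponormal and $M$-hyponormal
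operators, and one of the two operators may even be dominant (see
\cite{Dug86,Fur79,MRT81,SW76,SW77,Yos85}). Radjabalipour \cite{Rad87}
treated powers of hyponormal operators. Uchiyama and Tanahashi
\cite{UT02} treated $p$-hyponormal and log-hyponormal operators. For
class $\mathcal A$ and related classes, see \cite{Mec15,MU10,PTUY06}.
Bachir and Pagacz \cite{BP} state a theorem for operators whose Berberian
extensions have only reducing normal parts. This hypothesis covers
$*$-paranormal operators but not paranormal ones, and we do not use
their theorem.

For paranormal operators, (R) is false. Uchiyama \cite{Uch03} found a
paranormal operator with a non-reducing eigenspace, and Pagacz
\cite{Pag13} gave a counterexample to $T^*X=XS^*$ with $S$ unitary. These
examples do not contradict (N). On the positive side, Ando \cite{And72}
proved that $T$ is normal if $T$ and $T^*$ are paranormal and have the
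same kernel. Yamazaki and Yanagida \cite{YY03} removed the assumption on
kernels. This is the case $X=I$ of (N). To our knowledge, (N) has remained
open for paranormal operators and general $X$, and for $n$-paranormal
operators with $n\ge3$ even when $X=I$.

Our main result shows that (N) always holds. We first state it for
quasi-affinities.

\begin{theorem}\label{thm:quasi}
Let $m,n\ge2$, let $T\in\Bd(\hh)$ be $n$-paranormal, and let
$S\in\Bd(\kk)$ have an $m$-paranormal adjoint. If $TX=XS$ for an
injective $X\in\Bd(\kk,\hh)$ with dense range, then $T$ and $S$ are
unitarily equivalent normal operators.
\end{theorem}

In particular, an $n$-paranormal operator that is quasisimilar to a
normal operator is normal. Taking $X=I$, we see that an $n$-paranormal
operator with an $m$-paranormal adjoint is normal.

Theorem~\ref{thm:quasi} is a special case of the following statement,
in which nothing is assumed about $X$.

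\begin{theorem}\label{thm:main}
Let $T$ and $S$ be as in Theorem~\ref{thm:quasi}, and let
$X\in\Bd(\kk,\hh)$ satisfy $TX=XS$. Then the operators
\[
  T|_{\overline{\ran(X)}}
  \quad\text{and}\quad
  \bigl(S^*|_{\overline{\ran(X^*)}}\bigr)^*
\]
are normal and unitarily equivalent. Moreover, $T^*X=XS^*$ if and only
if $\overline{\ran(X)}$ reduces $T$ and $\overline{\ran(X^*)}$ reduces
$S$.
\end{theorem}

The last condition cannot be dropped. As shown in \cite[Section~5]{BP},
the operator
\[
  T(x_0,x_1,x_2,\dots)=(x_0+x_1,\,x_1,\,x_1,\,\sqrt8\,x_2,\,\sqrt8\,x_3,\dots)
\]
on $\ell^2$ is paranormal. If $X$ is the orthogonal projection onto the
first coordinate, then $TX=X$ but $T^*X\ne X$. Theorem~\ref{thm:main}
says that a non-reducing normal part, as in this example, is the only
obstruction.

Our second result compares the powers of an $n$-paranormal operator with
operators of class $\mathcal A$. It is one of the two ingredients in the
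proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:log}
Let $n\ge2$ and $0<r<1$. There are constants $C$ and $k_0$ such that
every $n$-paranormal contraction $T$ satisfies
\begin{equation}\label{eq:log}
  |T^k|^2\le(\log k)^C\bigl(|T^{2k}|+r^{2k}I\bigr),\qquad k\ge k_0.
\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:log} in Section~\ref{sec:log} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}.

Both proofs use one estimate for the logarithm of the norm along a
holomorphic family of orbits. This function need not be subharmonic, but
its discrete Laplacian satisfies a Schr\"odinger-type inequality on each
vertical line. Testing against the Green function of a strip of width
about $2k$ costs only $\log\log k$. This gives \eqref{eq:log}, which we
apply to $S^*$ and transfer to $T$ through $X$. The Green function has
height about $\log k$ near its pole, so the same estimate then forces the
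discrete Laplacian to be small there. In the limit we obtain
$|T^\ell|^{2/\ell}\le|T|^2$ for all $\ell$, and normality follows.

Several devices are borrowed. The normalization by outer functions comes
from complex interpolation \cite{Cal64}. Logarithmic test functions are
standard in Liouville theorems for Schr\"odinger operators on surfaces
(see, e.g., \cite{FS80}). The transfer through $X$ combines the Hansen
and L\"owner--Heinz inequalities as in Pietrzycki's interpolation
estimate \cite[Lemma~3.1]{Pie26}.

\section{Preliminaries}\label{sec:prelim}

We write $\Bd(\kk,\hh)$ for the bounded operators from $\kk$ to $\hh$,
and $\Bd(\hh)=\Bd(\hh,\hh)$. The symbols $\jd(T)$ and $\ran(T)$ stand for
the kernel and the range of $T$, and $|T|=(T^*T)^{1/2}$. Integrals without
limits are taken over $\R$.

We use the L\"owner--Heinz inequality in the form
$0\le A\le B\Rightarrow A^{1/2}\le B^{1/2}$, together with the following
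case of Hansen's inequality.

\begin{theorem}[\cite{Han80}]\label{thm:hansen}
If $A\in\Bd(\hh)$ is positive and $X\in\Bd(\kk,\hh)$ is a contraction,
then $X^*A^{1/2}X\le(X^*AX)^{1/2}$.
\end{theorem}

We also need the classical theorem.

\begin{theorem}[\cite{Put51}]\label{thm:pf}
If $M$ and $N$ are normal and $MX=XN$, then $M^*X=XN^*$. If in addition
$X$ is injective and has dense range, then $M$ and $N$ are unitarily
equivalent.
\end{theorem}

Scalar multiples of an $n$-paranormal operator $T$, and its restrictions
to invariant subspaces, are again $n$-paranormal. By the weighted
arithmetic--geometric mean inequality, \eqref{eq:def} implies
\begin{equation}\label{eq:linear}
  n\lambda^{n-1}T^*T\le T^{*n}T^n+(n-1)\lambda^nI,\qquad\lambda>0.
\end{equation}
Put $q_\lambda(s)=s^n-n\lambda^{n-1}s+(n-1)\lambda^n$. Taylor's formula
gives
\begin{equation}\label{eq:q}
  0\le q_\lambda(s)\le n^2(s-\lambda)^2,\qquad s,\lambda\in[0,1].
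\end{equation}

\begin{lemma}\label{lem:ratio}
Let $T$ be an $n$-paranormal contraction and let $Tx\ne0$. Then
$T^jx\ne0$ for all $j$, and
\[
  \frac{\|T^{t+1}x\|}{\|T^tx\|}
  \ge\Bigl(\frac{\|T^{s+1}x\|}{\|T^sx\|}\Bigr)^{n-1},
  \qquad 0\le s\le t.
\]
In particular, $\jd(T^j)=\jd(T)$ for $j\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:def}, $Tx\ne0$ implies $T^2x\ne0$, and the first claim
follows by induction. Put $a_j=\log(\|T^jx\|/\|T^{j+1}x\|)\ge0$. Applying
\eqref{eq:def} to $T^jx$ gives
\[
  a_{j+1}+\dots+a_{j+n-1}\le(n-1)a_j.
\]
Hence $b_j=\sum_{i=0}^{n-2}(n-1-i)a_{j+i}$ is nonincreasing in $j$, and
$(n-1)a_j\le b_j\le(n-1)^2a_j$. Therefore $a_t\le(n-1)a_s$ for $s\le t$.
\end{proof}

The next lemma is an elementary relative of Putnam's theorem on ranges
of normal operators \cite{Put71}.

\begin{lemma}\label{lem:slice}
Let $A$ be a positive contraction with spectral measure $E$, and let $Y$
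be a bounded operator. Suppose that for each $a\in(0,1)$ there are
$c,\varepsilon_0>0$ such that
\[
  \|YE([\lambda,\lambda+\varepsilon))\|\le c\varepsilon,
  \qquad a\le\lambda\le1,\quad 0<\varepsilon\le\varepsilon_0.
\]
Then $Y$ vanishes on $\jd(A)^\perp$.
\end{lemma}

\begin{proof}
Cover $[a,1]$ by $O(1/\varepsilon)$ consecutive intervals
$J_i=[\lambda_i,\lambda_i+\varepsilon)$ with $\lambda_i\in[a,1]$. Then
$\|YE([a,1])\|^2\le\sum_i\|YE(J_i)Y^*\|=O(\varepsilon)$. Let
$\varepsilon\to0$ and then $a\to0$.
\end{proof}

Finally, we recall some facts about the strip
$\Sigma_\ell=\{\zeta\colon-1<\re\zeta<\ell-1\}$, where $\ell\ge2$ (see
\cite{Wid61}). Let $f^-$ and $f^+$ be real Lipschitz functions on $\R$,
regarded as data on the left and right edges. Their Poisson integral $u$
is harmonic in $\Sigma_\ell$, continuous on the closure, and
\[
  u(ip)=(P_\ell^-*f^-)(p)+(P_\ell^+*f^+)(p).
\]
The kernels $P_\ell^\pm$ are positive, even and $O(e^{-\pi|p|/\ell})$.
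Their Fourier transforms are
\begin{equation}\label{eq:kernels}
  \widehat{P_\ell^-}(\xi)=\frac{\sinh(\ell-1)\xi}{\sinh\ell\xi},
  \qquad
  \widehat{P_\ell^+}(\xi)=\frac{\sinh\xi}{\sinh\ell\xi},
\end{equation}
so $P_\ell^-+P_\ell^+$ has integral $1$. If $f$ is Lipschitz and
$f^\pm-f$ are bounded, then $u(\zeta)-f(\im\zeta)$ is bounded. We call a
holomorphic function $\chi$ with $|\chi|^2=e^u$ an \emph{outer function
with data $f^-,f^+$}. Only its modulus will be used on the edges.

If $f$ is a Hilbert space valued holomorphic function on $\Sigma_n$ with
$\sup_s\int\|f(s+ip)\|^2dp<\infty$, then the Paley--Wiener theorem
provides a measurable function $y$ such that
\begin{equation}\label{eq:pw}
  \int\|Yf(s+ip)\|^2\,dp=\int e^{2sa}\|Yy(a)\|^2\,da,
  \qquad-1<s<n-1,
\end{equation}
for every bounded operator $Y$.

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

Fix $n\ge2$, $r\in(0,1)$ and an $n$-paranormal contraction $T$. The
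letters $c$ and $C$ denote positive constants which may change from line
to line. They depend only on $n$, $r$ and other parameters declared fixed,
and never on $k$. The integer $k$ is assumed large in terms of the same
parameters.

Define $B=\max\{|T^{2k}|^{1/(2k)},r\}$ by the functional calculus. Then
\begin{equation}\label{eq:B}
  rI\le B\le I,\qquad
  \|T^{2k}B^{-2k}\|\le1,\qquad
  B^{2k}\le|T^{2k}|+r^{2k}I.
\end{equation}
Given $v\in\hh$, put
\[
  \varphi_t(p)=\log\bigl(1+\|T^tB^{-t-ip}v\|^2\bigr),
  \qquad t=0,1,2,\dots,\quad p\in\R.
\]
Each $\varphi_t$ is nonnegative, bounded and Lipschitz. For $\ell\ge2$
and $t\ge1$ we define the discrete Laplacian
\[
  (\Delta_\ell\varphi)_t
  =P_\ell^-*\varphi_{t-1}+P_\ell^+*\varphi_{t+\ell-1}-\varphi_t.
\]
On $\hh\oplus\mathbb C$, let $\wT=T\oplus1$ and
$g_t(\zeta)=(T^{t-1}B^{-t-\zeta}v)\oplus1$. The operator $\wT$ satisfies
\eqref{eq:linear}. The function $g_t$ is entire and bounded on vertical
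strips, and
\begin{equation}\label{eq:g}
  \|\wT^{\,j+1}g_t(j+ip)\|^2=e^{\varphi_{t+j}(p)},
  \qquad j=-1,0,1,\dots.
\end{equation}

We first express $n$-paranormality as an inequality for
$\Delta_n\varphi$. For a positive function $w\in C^1(\R)$, write
$\mathcal I(w)=\int(w')^2/w$.

\begin{lemma}\label{lem:schr}
Let $w\in C^1(\R)$ be positive and integrable, with $|w'|\le w/n$. Then
\[
  \int w\,(\Delta_n\varphi)_t\ge-C\,\mathcal I(w),\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
Put $L=\log w$ and $P=P_n^-+P_n^+$. Let $\chi$ be an outer function on
$\Sigma_n$ with data $L-\varphi_{t-1}$ and $L-\varphi_{t+n-1}$, and let
$f=\chi g_t$. Then $\|f(s+ip)\|^2$ is bounded by a multiple of $w(p)$,
uniformly in $s$. Hence \eqref{eq:pw} applies, and its left-hand side
$J(Y,s)$ is continuous in $s\in[-1,n-1]$. By Fatou's lemma, the
right-hand side of \eqref{eq:pw} is at most $J(Y,s)$ at the two
endpoints.

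Inequality \eqref{eq:linear} with $\lambda=e^{-2a}$ gives
\[
  \|\wT y(a)\|^2\le\tfrac{n-1}n\,e^{-2a}\|y(a)\|^2
  +\tfrac1n\,e^{2(n-1)a}\|\wT^{\,n}y(a)\|^2.
\]
Integrating and using \eqref{eq:g}, we get
\[
  J(\wT,0)\le\tfrac{n-1}nJ(I,-1)+\tfrac1nJ(\wT^{\,n},n-1)=\int w.
\]
Again by \eqref{eq:g},
$J(\wT,0)=\int w\exp\bigl(P*L-L-(\Delta_n\varphi)_t\bigr)$. Since
$e^x\ge1+x$ and $P$ is even, it follows that
\begin{align*}
  \int w\,(\Delta_n\varphi)_t
  &\ge\int w\,(P*L-L)\\
  &=-\frac12\iint P(h)\bigl(w(p+h)-w(p)\bigr)\bigl(L(p+h)-L(p)\bigr)\,dp\,dh.
\end{align*}
As $|L'|\le1/n$, the product of the two differences is at most
\[
  \max\{w(p),w(p+h)\}\bigl(L(p+h)-L(p)\bigr)^2
  \le h^2e^{|h|/n}\int_0^1\bigl(w(L')^2\bigr)(p+sh)\,ds.
\]
The integral of the last expression over $p$ equals
$h^2e^{|h|/n}\mathcal I(w)$. Since $P(h)=O(e^{-\pi|h|/n})$, the lemma
follows.
\end{proof}

Our test functions come from the Green function of a wide strip. Put
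$d=2k+1$ and $\tau=d/2$. Define
\[
  G(\zeta)=\log\Bigl|\cot\frac{\pi(\zeta-\tau)}{2d}\Bigr|
  \quad\text{for }0<\re\zeta<d,
\]
and $G(\zeta)=0$ elsewhere. For $t\in\mathbb Z$ let $w_t(p)=G(t+ip)$. The
pole $\tau$ is not an integer, so $w_t$ is smooth, positive and integrable
for $1\le t\le2k$. For other $t$ it vanishes.

\begin{lemma}\label{lem:green}
The following estimates hold:
\begin{enumerate}
\item[(i)] $|w_t'|\le5w_t/\log d$;
\item[(ii)] $w_t(p)\ge c\log k$ whenever $|t-k|\le2\sqrt k$ and
$|p|\le2\sqrt k$;
\item[(iii)] $\sum_{t=1}^{2k}\mathcal I(w_t)\le C\log\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le t\le2k$, and put
\[
  \theta=\frac{\pi(t-\tau)}d,\qquad
  q=\frac{\pi p}d,\qquad
  y=\frac{\cos\theta}{\cosh q},\qquad
  \sigma=\sqrt{1-y^2}.
\]
Then $w_t(p)=\artanh y$ and
\begin{equation}\label{eq:sigma}
  \max\{|\tanh q|,|\sin\theta|\}\le\sigma\le\sqrt{q^2+\theta^2}.
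\end{equation}
Differentiation, and the power series of $\artanh$ with
$2j+1\le3j$ for $j\ge1$, give
\begin{equation}\label{eq:w}
  |w_t'|=\frac\pi d\,\frac{y\,|\tanh q|}{\sigma^2}\le\frac{\pi y}{d\sigma},
  \qquad
  w_t\ge y\Bigl(1+\frac13\log\frac1{\sigma^2}\Bigr)
  \ge\frac23\,y\log\frac e\sigma.
\end{equation}
The functions $\sigma\log(e/\sigma)$ and $\sigma^2\log(e/\sigma)$ increase
on $(0,1]$. Since $\sigma\ge\sin(\pi/(2d))\ge1/d$, we obtain (i). In the
region described in (ii) we have $\sigma\le C/\sqrt k$ and $y\ge1/2$, so
(ii) follows from \eqref{eq:w} as well.

For (iii), put $\rho=|t+ip-\tau|\ge1/2$. By \eqref{eq:w},
\[
  \frac{(w_t')^2}{w_t}\le\frac{Cy}{d^2\sigma^2\log(e/\sigma)}.
\]
If $\rho>d$, then $|p|\ge d/2$ and $\sigma\ge c$. The right-hand side is
then at most $Cd^{-2}e^{-\pi|p|/d}$, so this region contributes $O(1)$ to
the sum in (iii).

If $\rho\le d$, then $\sigma\ge c\rho/d$ by \eqref{eq:sigma}, and the
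right-hand side is at most $C/(\rho^2\log(ed/\rho))$. With respect to
counting measure in $t$ and Lebesgue measure in $p$, the shell
$2^{-j-1}d<\rho\le2^{-j}d$ has measure at most $C4^{-j}d^2$. It therefore
contributes at most $C/(j+1)$. Summing over $0\le j\le\log_2(2d)$ proves
(iii).
\end{proof}

We now come to the estimate on which both theorems rest.

\begin{proposition}\label{prop:key}
Fix $M>0$, and suppose that $\|v\|^2\le(\log k)^M$.
\begin{enumerate}
\item[(a)] There is a positive continuous function $\gamma$ on $\R$,
depending only on $n$, such that $\int\gamma\,\varphi_k\le C\log\log k$.
\item[(b)] Let $|t-k|\le2\sqrt k$. Let $\psi\in C^1(\R)$ be real, with
$|\psi|\le1$ and $|\psi'|\le1$, and supported in an interval of length $2$
contained in $[-2\sqrt k,2\sqrt k]$. Then
\[
  \Bigl|\int\psi\,(\Delta_n\varphi)_t\Bigr|
  \le C\Bigl(\frac{\log\log k}{\log k}\Bigr)^{1/2}.
\]
\end{enumerate}
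\end{proposition}

\begin{proof}
The kernels $P_n^\pm$ are even, so
\[
  \mathcal E:=\sum_{t=1}^{2k}\int w_t\,(\Delta_n\varphi)_t
  =\sum_{s\ge0}\int\mu_s\varphi_s,
  \qquad
  \mu_s=P_n^-*w_{s+1}+P_n^+*w_{s-n+1}-w_s.
\]
Note that $\sum_s\int\mu_s=0$. The number $\mu_s(p)+w_s(p)$ is the value
at $s+ip$ of the Poisson integral of $G$ for the strip
$\Omega_s=\{s-n+1<\re\zeta<s+1\}$. There are three cases.

If $k\le s\le k+n-2$, then $\tau\in\Omega_s$. In this case $-\mu_s(p)$ is
the value at $s+ip$ of the Green function of $\Omega_s$ with pole $\tau$.
It is positive and integrable, and as a function of $p$ it depends only
on $n$ and $s-k$. Put $\gamma=-\mu_k$, and let $\Gamma$ be the sum of the
integrals of these $n-1$ functions $-\mu_s$.

If $0\le s\le n-2$ or $d\le s\le d+n-2$, then $\Omega_s$ contains one of
the lines $\re\zeta=0$, $\re\zeta=d$. Here $G$ is bounded and subharmonic
in $\Omega_s$, so $\mu_s\ge0$. By \eqref{eq:B}, for these $s$ we have
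\[
  \varphi_s\le\log(1+r^{-2n}\|v\|^2)\le C\log\log k.
\]

For all other $s$, the function $G$ is bounded and harmonic in
$\Omega_s$, so $\mu_s=0$.

It follows that the functions $\mu_s$ of the second kind have total
integral $\Gamma$. Since all $\varphi_s$ are nonnegative,
\begin{equation}\label{eq:E}
  \mathcal E\le C\log\log k-\int\gamma\,\varphi_k.
\end{equation}
Lemmas~\ref{lem:schr} and~\ref{lem:green} give
$\mathcal E\ge-C\log\log k$. This proves (a).

For (b), let $\varepsilon=\pm(\log\log k/\log k)^{1/2}$ and
$w=w_t-\varepsilon(\log k)\psi$. By Lemma~\ref{lem:green}(i) and (ii), for
large $k$ we have
\[
  w\ge\tfrac12w_t,\qquad|w'|\le w/n,\qquad
  \mathcal I(w)\le4\mathcal I(w_t)+C\varepsilon^2\log k.
\]
Apply Lemma~\ref{lem:schr} with the weight $w$ on the line $t$, and with
the weights $w_s$ on the other lines $1\le s\le2k$. Adding the
inequalities, we get
\[
  \mathcal E-\varepsilon\log k\int\psi\,(\Delta_n\varphi)_t
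  \ge-C\log\log k.
\]
By \eqref{eq:E}, this yields
$\varepsilon\log k\int\psi\,(\Delta_n\varphi)_t\le C\log\log k$. Using
both signs of $\varepsilon$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Put $\Lambda=\|T^kB^{-k}\|$, and choose a unit vector $v$ with
$\|T^kB^{-k}v\|\ge\frac34\Lambda$. Since
$\|B^{-ip}-I\|\le|p|\log(1/r)$, we have
$\|T^kB^{-k-ip}v\|\ge\Lambda/2$ for $|p|\le c$.
Proposition~\ref{prop:key}(a) now gives
\[
  \log(1+\Lambda^2/4)\le C\log\log k.
\]
Thus $|T^k|^2\le\Lambda^2B^{2k}\le(\log k)^CB^{2k}$, and \eqref{eq:log}
follows from \eqref{eq:B}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the notation of Section~\ref{sec:log}. Our first task is to pass
from $\Delta_n$ to the other Laplacians $\Delta_\ell$. For $n=2$ only the
case $\ell=2$ is needed later, and there the following lemma is immediate
from Proposition~\ref{prop:key}(b).

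\begin{lemma}\label{lem:ell}
Fix $M>0$, $\ell\ge2$ and a real function $\psi\in C_c^\infty(\R)$.
Suppose that $v=v_k$ satisfies $\|v_k\|^2\le(\log k)^M$. Then
$\int\psi\,(\Delta_\ell\varphi)_{k+1}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Write $s_j=\sinh j\xi$. Let $z$ stand for the shift $t\mapsto t+1$ and
$\xi$ for the Fourier variable dual to $p$. By \eqref{eq:kernels}, the
symbol of $\Delta_\ell$ is $z^{-1}D_\ell$, where
\[
  D_\ell(z,\xi)=\frac{s_{\ell-1}-s_\ell z+s_1z^\ell}{s_\ell}
  =(1-2z\cosh\xi+z^2)\,\frac{s_{\ell-1}}{s_\ell}\,Q_\ell(z,\xi),
  \qquad
  Q_\ell=\sum_{j=0}^{\ell-2}\frac{s_{\ell-1-j}}{s_{\ell-1}}\,z^j.
\]
The factorization follows from $s_{j+1}+s_{j-1}=2s_j\cosh\xi$. Hence
\[
  \frac{D_\ell}{D_n}=\frac{s_ns_{\ell-1}}{s_\ell s_{n-1}}\cdot\frac{Q_\ell}{Q_n}.
\]
The first factor on the right and the coefficients of $Q_\ell$ and $Q_n$
are smooth, even, real functions of $\xi$. They are bounded together with
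all their derivatives.

Put $\beta=n/(n-1)$. We claim that $|Q_n|\ge c$ for $|z|\le\beta$ and
$\xi\in\R$. For $n=2$ we have $Q_n=1$. For $n\ge3$, the coefficients of
$Q_n$ are positive, and each is at least $(n-1)/(n-2)>\beta$ times the
next. By the Enestr\"om--Kakeya theorem, $Q_n$ has no zeros with
$|z|\le\beta$. Since $Q_n\to1$ uniformly on this disc as
$|\xi|\to\infty$, the claim follows.

By Cauchy's estimates, $D_\ell/D_n=\sum_{j\ge0}\kappa_j(\xi)z^j$ with
$\sup|\kappa_j^{(i)}|\le C_i\beta^{-j}$ for each $i\ge0$. Define real
functions $\psi_j$ by $\widehat\psi_j=\kappa_j\widehat\psi$. Then
\[
  |\psi_j(p)|+|\psi_j'(p)|\le C\beta^{-j}(1+|p|)^{-4}.
\]
We also have $0\le\varphi_t\le C(t+k)$ by \eqref{eq:B}. Comparing the
coefficients of each $\varphi_t$ therefore gives the absolutely convergent
expansion
\[
  \int\psi\,(\Delta_\ell\varphi)_{k+1}
  =\sum_{j\ge0}\int\psi_j\,(\Delta_n\varphi)_{k+1+j}.
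\]

Split each $\psi_j$ by a smooth partition of unity
$\{\eta(\cdot-i)\}_{i\in\mathbb Z}$ with $\eta$ supported in $[-1,1]$. By
Proposition~\ref{prop:key}(b), the terms with $j\le\sqrt k$ and
$|i|\le\sqrt k$ contribute $O((\log\log k/\log k)^{1/2})$ in total. The
remaining terms contribute at most
\[
  C\sum_{\max\{j,|i|\}>\sqrt k}(k+j)\beta^{-j}(1+|i|)^{-4}=O(k^{-1/2}).
  \qedhere
\]
\end{proof}

Next we turn this averaged statement into an inequality for operator
moments.

\begin{proposition}\label{prop:flat}
Let $T$ be an $n$-paranormal contraction, and let $0<r<1$ and $M>0$.
Suppose that the vectors $u_k\in\hh$ satisfy
\begin{equation}\label{eq:hyp}
  \langle|T^{2k}|u_k,u_k\rangle+r^{2k}\|u_k\|^2\le(\log k)^M
\end{equation}
for large $k$, and that the sequence $x_k=T^ku_k$ is bounded. Then
\[
  \limsup_{k\to\infty}
  \bigl\langle\bigl(|T^\ell|^{2/\ell}-|T|^2\bigr)x_k,x_k\bigr\rangle\le0,
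  \qquad\ell\ge2.
\]
\end{proposition}

\begin{proof}
Fix $\ell$. Put $t=k+1$, $v=B^tu_k$ and $\delta=(\Delta_\ell\varphi)_t$.
By \eqref{eq:B} and \eqref{eq:hyp}, $\|v\|^2\le(\log k)^M$. Also
$g_t(0)=x_k\oplus1$.

Let $\chi$ be an outer function on $\Sigma_\ell$ with data
$-\varphi_{t-1}$ and $-\varphi_{t+\ell-1}$. The function $f=\chi g_t$ is
bounded and holomorphic, and \eqref{eq:g} gives
\begin{equation}\label{eq:f}
  \|f(-1+ip)\|=1,\qquad
  \|\wT^{\,\ell}f(\ell-1+ip)\|=1,\qquad
  \|\wT f(ip)\|^2=e^{-\delta(p)}.
\end{equation}
Apply the three lines theorem to
$(|\wT^{\,\ell}|+\varepsilon I)^{(\zeta+1)/\ell}f(\zeta)$ and let
$\varepsilon\to0$. This gives $\||\wT^{\,\ell}|^{1/\ell}f(0)\|\le1$, that
is,
\[
  1+\langle|T^\ell|^{2/\ell}x_k,x_k\rangle
  \le e^{\delta(0)}\bigl(1+\|Tx_k\|^2\bigr).
\]
It remains to prove that $\limsup_k\delta(0)\le0$.

We claim that $\|\wT f\|\le C$ on $\Sigma_\ell$, with $C$ independent of
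$k$. On the left edge this is clear from \eqref{eq:f}. On the right edge,
put $z=B^{-t-(\ell-1)-ip}v$. Then $\|z\|\le r^{-2t}$ for large $k$, and
\[
  \|\wT f(\ell-1+ip)\|^2=\frac{1+\|T^tz\|^2}{1+\|T^{t+\ell-1}z\|^2}.
\]
If $\|T^tz\|\le1$, this is at most $2$. Otherwise, one of the quotients
$\|T^{s+1}z\|/\|T^sz\|$ with $0\le s<t$ is at least $r^2$. Then
Lemma~\ref{lem:ratio} gives
\[
  \|T^{t+\ell-1}z\|\ge r^{2(n-1)(\ell-1)}\|T^tz\|.
\]
So $\|\wT f\|\le C$ on both edges, and the claim follows from the
Phragm\'en--Lindel\"of principle.

By Cauchy's estimate and \eqref{eq:f}, the function $e^{-\delta/2}$ is
Lipschitz with a constant independent of $k$. Suppose that
$\delta(0)\ge2\alpha>0$ for infinitely many $k$. For these $k$ we have
$\delta\ge\alpha$ on a fixed interval around $0$. This contradicts
Lemma~\ref{lem:ell} for any nonzero $\psi\ge0$ supported in that
interval.
\end{proof}

The resulting moment inequalities force normality when the range is
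dense.

\begin{lemma}\label{lem:normal}
Let $T$ be an $n$-paranormal contraction with dense range. If
$|T^\ell|^{2/\ell}\le|T|^2$ for $\ell\in\{2,n-1,n\}$, then $T$ is normal.
\end{lemma}

\begin{proof}
Put $A=|T^n|^{2/n}$ and $Y=(|T|^2-A)^{1/2}$. Inequality
\eqref{eq:linear} reads $n\lambda^{n-1}Y^2\le q_\lambda(A)$. By
\eqref{eq:q} and Lemma~\ref{lem:slice}, $Y$ vanishes on $\jd(A)^\perp$.
It also vanishes on $\jd(A)$, which equals $\jd(T)$ by
Lemma~\ref{lem:ratio}. Hence $T^{*n}T^n=(T^*T)^n$, or equivalently
\[
  T^*\bigl(T^{*(n-1)}T^{n-1}-(TT^*)^{n-1}\bigr)T=0.
\]
The range of $T$ is dense, so
$TT^*=|T^{n-1}|^{2/(n-1)}\le T^*T$.

Consequently $(T^*T)^2\le T^{*2}T^2$, and the L\"owner--Heinz inequality
gives $|T|^2\le|T^2|$. The reverse inequality is assumed. Therefore
$T^*(T^*T-TT^*)T=0$, and the density of the range shows that $T$ is
normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
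Multiplying $T$ and $S$ by a common constant, and $X$ by another, we may
assume that all three are contractions.

\smallskip
\emph{Step 1: if $XS$ has dense range, then $T$ is normal.}
Since $TX=XS$, the operator $T$ has dense range. Fix $r\in(0,1)$ and put
$D=|S^{*2k}|+r^{2k}I$. Theorem~\ref{thm:log}, applied to $S^*$, gives
$\|D^{-1/2}S^k\|^2\le(\log k)^C$ for large $k$. Hence
\[
  S^{*2k}D^{-1}S^{2k}\le(\log k)^C|S^k|^2.
\]
By the polar decomposition of $S^{2k}$, the left-hand side equals
$|S^{2k}|^2(|S^{2k}|+r^{2k}I)^{-1}$, which is at least
$|S^{2k}|-r^{2k}I$. Theorem~\ref{thm:hansen} and the L\"owner--Heinz
inequality now give
\begin{equation}\label{eq:transfer}
  X^*|T^{2k}|X
  \le\bigl(S^{*2k}X^*XS^{2k}\bigr)^{1/2}
  \le|S^{2k}|
  \le(\log k)^C|S^k|^2+r^{2k}I.
\end{equation}

Let $h\in\kk$ be a unit vector, and let $E_k$ be the spectral projection
of $|S^{*k}|$ for the interval $[r^k,1]$. Put
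$h_k=S^{*k}|S^{*k}|^{-2}E_kSh$, the inverse being taken on $\ran(E_k)$.
Then
\[
  S^kh_k=E_kSh,\qquad\|h_k\|\le r^{-k}.
\]
By \eqref{eq:transfer}, the vectors $u_k=Xh_k$ satisfy \eqref{eq:hyp}
for a suitable $M$. Moreover, $x_k=T^ku_k=XE_kSh$ has norm at most $1$.

The vector $z=(I-E_k)Sh$ satisfies $\|S^{*k}z\|\le r^k\|z\|$.
Lemma~\ref{lem:ratio}, applied to $S^*$ with $s=0$, therefore gives
$\|S^*z\|\le r^{1/(m-1)}\|z\|$. Since $\|z\|^2=\langle h,S^*z\rangle$, we
obtain
\[
  \|x_k-XSh\|\le\|z\|\le r^{1/(m-1)}.
\]
The operator $W_\ell=|T^\ell|^{2/\ell}-|T|^2$ has norm at most $1$, so
Proposition~\ref{prop:flat} yields
\[
  \langle W_\ell XSh,XSh\rangle\le2r^{1/(m-1)},\qquad\ell\ge2.
\]
Letting $r\to0$ and using the density of $\ran(XS)$, we conclude that
$W_\ell\le0$ for all $\ell\ge2$. By Lemma~\ref{lem:normal}, $T$ is normal.

\smallskip
\emph{Step 2: the restriction $T_1$ of $T$ to
$\hh_1=\overline{\ran(X)}$ is normal.}
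Put $\hh_0=\overline{\ran(XS)}$. Both subspaces are invariant for $T$, and
$T\hh_1\subseteq\hh_0\subseteq\hh_1$. By Lemma~\ref{lem:ratio},
$\jd(S^{*2})=\jd(S^*)$, so $\ran(XS^2)$ is dense in $\hh_0$. Step~1,
applied to $N=T|_{\hh_0}$ and the intertwiner $XS$, shows that $N$ is
normal. It has dense range and is therefore injective. With respect to
$\hh_1=\hh_0\oplus(\hh_1\ominus\hh_0)$, we have
\[
  T_1=\begin{bmatrix}N&R\\0&0\end{bmatrix}.
\]

Let $A=N^*N$, with spectral measure $E$. For $0<\lambda\le1$, inequality
\eqref{eq:linear} shows that
\[
  Z_\lambda=T_1^{*n}T_1^n-n\lambda^{n-1}T_1^*T_1+(n-1)\lambda^nI
\]
satisfies $0\le Z_\lambda\le nI$, and so $Z_\lambda^2\le nZ_\lambda$. The
first column of $Z_\lambda$ has the entries $q_\lambda(A)$ and
$R^*V_\lambda$, where $V_\lambda=(A^{n-1}-n\lambda^{n-1}I)N$. By
\eqref{eq:q},
\[
  \|R^*V_\lambda y\|^2\le n\langle q_\lambda(A)y,y\rangle
  \le n^3\|(A-\lambda I)y\|^2,\qquad y\in\hh_0.
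\]
Fix $a\in(0,1)$, and let $a\le\lambda\le1$. If $\varepsilon$ is small in
terms of $a$ and $n$, then $V_\lambda$ maps
$\ran(E([\lambda,\lambda+\varepsilon)))$ onto itself, with an inverse
bounded in terms of $a$ and $n$. Thus $Y=R^*$ satisfies the hypothesis of
Lemma~\ref{lem:slice}. As $A$ is injective, $R=0$. Hence
$T_1=N\oplus0$ is normal.

\smallskip
\emph{Step 3: conclusion.}
Put $\kk_1=\overline{\ran(X^*)}$. Applying Step~2 to the relation
$S^*X^*=X^*T^*$, we see that $S_1=(S^*|_{\kk_1})^*$ is normal. The
operator $X_1=X|_{\kk_1}\in\Bd(\kk_1,\hh_1)$ is injective, has dense range
and satisfies $T_1X_1=X_1S_1$. By Theorem~\ref{thm:pf}, $T_1$ and $S_1$
are unitarily equivalent, and $T_1^*X_1=X_1S_1^*$.

If $\hh_1$ reduces $T$ and $\kk_1$ reduces $S$, the last identity gives
$T^*X=XS^*$. Conversely, if $T^*X=XS^*$, then $\hh_1$ is invariant for
$T^*$ and $\kk_1$ is invariant for $S$. Both subspaces are then reducing.
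\end{proof}

\begin{thebibliography}{99}

\bibitem{And72} T. Ando, \emph{Operators with a norm condition}, Acta
Sci. Math. (Szeged) \textbf{33} (1972), 169--178.

\bibitem{BP} A. Bachir, P. Pagacz, \emph{The Berberian's transform and an
asymmetric Putnam--Fuglede theorem}, arXiv:1405.4844.

\bibitem{Cal64} A. P. Calder\'on, \emph{Intermediate spaces and
interpolation, the complex method}, Studia Math. \textbf{24} (1964),
113--190.

\bibitem{Dug86} B. P. Duggal, \emph{On dominant operators}, Arch. Math.
\textbf{46} (1986), 353--359.

\bibitem{FS80} D. Fischer-Colbrie, R. Schoen, \emph{The structure of
complete stable minimal surfaces in 3-manifolds of nonnegative scalar
curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Fur79} T. Furuta, \emph{On relaxation of normality in the
Fuglede--Putnam theorem}, Proc. Amer. Math. Soc. \textbf{77} (1979),
324--328.

\bibitem{Han80} F. Hansen, \emph{An operator inequality}, Math. Ann.
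\textbf{246} (1980), 249--250.

\bibitem{Mec15} S. Mecheri, \emph{Fuglede--Putnam theorem for class A
operators}, Colloq. Math. \textbf{138} (2015), 183--191.

\bibitem{MU10} S. Mecheri, A. Uchiyama, \emph{An extension of the
Fuglede--Putnam's theorem to class A operators}, Math. Inequal. Appl.
\textbf{13} (2010), 57--61.

\bibitem{MRT81} R. L. Moore, D. D. Rogers, T. T. Trent, \emph{A note on
intertwining $M$-hyponormal operators}, Proc. Amer. Math. Soc.
\textbf{83} (1981), 514--516.

\bibitem{Pag13} P. Pagacz, \emph{The Putnam--Fuglede property for
paranormal and $*$-paranormal operators}, Opuscula Math. \textbf{33}
(2013), 565--574.

\bibitem{PTUY06} S. M. Patel, K. Tanahashi, A. Uchiyama, M. Yanagida,
\emph{Quasinormality and Fuglede--Putnam theorem for class $A(s,t)$
operators}, Nihonkai Math. J. \textbf{17} (2006), 49--67.

\bibitem{Pie26} P. Pietrzycki, \emph{Reduced Embry characterizations of
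quasinormal operators}, arXiv:2610.17303.

\bibitem{Put51} C. R. Putnam, \emph{On normal operators in Hilbert
space}, Amer. J. Math. \textbf{73} (1951), 357--362.

\bibitem{Put71} C. R. Putnam, \emph{Ranges of normal and subnormal
operators}, Michigan Math. J. \textbf{18} (1971), 33--36.

\bibitem{Rad87} M. Radjabalipour, \emph{An extension of Putnam--Fuglede
theorem for hyponormal operators}, Math. Z. \textbf{194} (1987),
117--120.

\bibitem{SW76} J. G. Stampfli, B. L. Wadhwa, \emph{An asymmetric
Putnam--Fuglede theorem for dominant operators}, Indiana Univ. Math. J.
\textbf{25} (1976), 359--365.

\bibitem{SW77} J. G. Stampfli, B. L. Wadhwa, \emph{On dominant
operators}, Monatsh. Math. \textbf{84} (1977), 143--153.

\bibitem{Uch03} A. Uchiyama, \emph{An example of non-reducing eigenspace
of a paranormal operator}, Nihonkai Math. J. \textbf{14} (2003),
121--123.

\bibitem{UT02} A. Uchiyama, K. Tanahashi, \emph{Fuglede--Putnam's theorem
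for $p$-hyponormal or log-hyponormal operators}, Glasgow Math. J.
\textbf{44} (2002), 397--410.

\bibitem{Wid61} D. V. Widder, \emph{Functions harmonic in a strip}, Proc.
Amer. Math. Soc. \textbf{12} (1961), 67--72.

\bibitem{YY03} T. Yamazaki, M. Yanagida, \emph{Relations between two
operator inequalities and their applications to paranormal operators},
Acta Sci. Math. (Szeged) \textbf{69} (2003), 377--389.

\bibitem{Yos85} T. Yoshino, \emph{Remark on the generalized
Putnam--Fuglede theorem}, Proc. Amer. Math. Soc. \textbf{95} (1985),
571--572.

\end{thebibliography}

\end{document}
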